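\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tor}{\varphi_{\mathrm{tor}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Categoricity of pseudo-exponentiation for Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give axioms for the exponential map of a Drinfeld module, modelled on Zilber's axioms for complex exponentiation, and prove that they have exactly one model in each uncountable cardinality. These models are quasiminimal. For the Carlitz module we also prove that the analytic exponential on $\C_\infty$ differs from such a pseudo-exponential by a function with only countably many values.
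\end{abstract}

\section{Introduction}

One expects a classical transcendental function to be characterised, as an abstract map on an algebraically closed field, by its functional equation, its periods, and the absence of unforced algebraic relations. Zilber \cite{Zil} made this precise for $\exp$ by constructing a pseudo-exponential field whose axioms are uncountably categorical, and Bays and Kirby \cite{BK} extended the construction to other algebraic groups. All of this is in characteristic zero. In characteristic $p$ there is no non-trivial homomorphism from the additive group of a field to its multiplicative group, and the part of $\exp$ is played by the exponentials of Carlitz and Drinfeld. We ask whether these have canonical counterparts as well.

Let $K$ be a global function field, $\infty$ a place of $K$, and $A$ the ring of functions regular away from $\infty$. Let $k\supseteq K$ be a finitely generated field and $\varphi$ a Drinfeld $A$-module of rank $r$ over $k$, of generic characteristic, with $\End_{\bar k}(\varphi)=A$. The last condition is a normalisation, which can be achieved by an isogeny after enlarging $A$ and $k$. The basic example is the Carlitz module, with $A=\F_q[\theta]$, $k=K$ and $\varphi_\theta(w)=\theta w+w^q$.

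Fix a projective $A$-module $\Lambda$ of rank $r$ and an isomorphism $\varepsilon:K\Lambda/\Lambda\to\tor$ onto the torsion of $\varphi$. Fix also $N_0\in A\setminus\{0\}$ such that every automorphism of the module $\tor$ which is trivial on $\varphi[N_0]$ is induced by $\Gal(k^{\rm sep}/k)$. Such an $N_0$ exists by Theorem \ref{open}. We consider structures $\gen{F,+,\cdot,e}$, with constants for $k$, satisfying the following axioms.
\begin{enumerate}
\item \emph{Functional equation.} $F$ is an algebraically closed extension of $k$, and $e:F\to F$ is additive and surjective, with $e(az)=\varphi_a(e(z))$ for $a\in A$.
\item \emph{Standard kernel.} There are an isomorphism $\iota:\Lambda\to\ker e$ and a $k$-embedding $j:\bar k\to F$ with $e(\iota(\lambda)/N_0)=j\varepsilon(\lambda/N_0)$ for $\lambda\in\Lambda$.
\item \emph{Schanuel property.} For each finite tuple $z$, the number
$$\delta(z):=\trdeg_k k(z,e(z))-\dim_K\mathrm{span}_K(z)$$
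is non-negative.
\item \emph{Strong closedness.} If $V\subseteq F^n\times F^n$ is a free and rotund variety of dimension $n$, defined over a finitely generated subfield $F_0\supseteq k$, then some point $(z,e(z))\in V$ has transcendence degree $n$ over $F_0$.
\item \emph{Countable closure.} For finite $S\subseteq F$ let $d(S)$ be the minimum of $\delta(z)$ over tuples containing $S$. Then $\{a: d(S\cup\{a\})=d(S)\}$ is countable.
\end{enumerate}
Together these form a sentence of $\mathcal L_{\omega_1,\omega}(Q)$. For the Carlitz module we may take $N_0=1$ by \cite{Hay}, and (2) says only that the kernel is free of rank one.

\begin{thm}\label{main}
Axioms (1)--(5) have exactly one model, up to isomorphism, in each uncountable cardinality. Each of these models is quasiminimal: its definable subsets are countable or have countable complement.
\end{thm}

Now suppose $k\subseteq\C_\infty$, and let $\exp_\varphi:\C_\infty\to\C_\infty$ be the analytic exponential of $\varphi$. To compare it with the model of size continuum we use Ax's inequality:
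\begin{itemize}
\item[(Ax)] if $n\geq1$ and $\xi_1,\dots,\xi_n\in t\,\C_\infty[[t]]$ are linearly independent over $K$, then $\C_\infty(\xi,\exp_\varphi(\xi))$ has transcendence degree at least $n+1$ over $\C_\infty$.
\end{itemize}
For the Carlitz module this is a special case of a recent theorem of Todorov; see \cite[\S6]{Kow}.

\begin{thm}\label{analytic}
Let $\varphi$ be the Carlitz module, or any module as above for which (Ax) holds. There are a countable subfield $H\subseteq\C_\infty$ and a map $e:\C_\infty\to\C_\infty$ satisfying (1)--(5) such that
$$e(z)-\exp_\varphi(z)\in H\qquad\text{for all }z\in\C_\infty .$$
Moreover, $\C_\infty$ is quasiminimal as a field with the relation $w-\exp_\varphi(z)\in H$.
\end{thm}

We do not prove that $H$ can be removed, i.e.\ that $\exp_\varphi$ itself satisfies the axioms.

As far as we know, the categoricity results of this type in positive characteristic, such as \cite{BZ}, concern covers which carry no field structure. Theorem \ref{analytic} is the counterpart of Kirby's theorem on blurred complex exponentiation \cite{Kir}. Eterovi\'c and Vermeulen \cite{EV} treat a blurred Tate uniformisation over $\C_p$, and Kowalski \cite{Kow} relates Ax--Schanuel inequalities to green fields in characteristic $p$.

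\subsection{Strategy}

We follow the scheme of \cite{Zil,BK}: we build isomorphisms by back and forth and then apply the theory of quasiminimal classes \cite{BHHKK}. At each step we must match a tuple $(z,e(z))$ together with all its division points $e(z/a)$. This is possible provided that finitely many of them determine the field type of the rest. Obtaining such finiteness from an adelic open image theorem is the method used by Harris \cite{Har} for the $j$-function.

Here characteristic $p$ presents an obstacle. The Galois group of the division points is a closed subgroup of a power of the Tate module. In characteristic zero it is therefore a $\hat{\mathbb Z}$-module, and Kummer theory over an algebraically closed field is elementary. For a Drinfeld module it is at first only an $\F_p$-vector space, so it need not be detected by $A$-linear relations. We get round this by letting the automorphisms of the algebraically closed base act on it. The open image theorem then makes it a module up to finite index (Theorem \ref{kummer}).

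For Theorem \ref{analytic} we run the same back and forth on structures in which $e$ is known only modulo $H$. The closedness property of the analytic structure follows from an open mapping argument and a count of predimensions. No derivations are used.

\subsection{Notation}
\begin{itemize}
\item $|a|=\#(A/aA)$ is the absolute value at $\infty$, and $K_\infty$ is the completion of $K$. The polynomial $\varphi_a$ is separable of degree $|a|^r$ for $a\ne0$.
\item $T=\Hom_A(K/A,\tor)$ is the adelic Tate module. It is free of rank $r$ over $\hat A=\varprojlim A/aA$.
\item For $m\in A^n$ we put $m\cdot z=\sum m_iz_i$ and $\varphi_m(w)=\sum\varphi_{m_i}(w_i)$. The tuple $w$ is \emph{independent modulo} $S$ if $\varphi_m(w)\in S$ implies $m=0$.
\item $G=\mathbb G_a\times\mathbb G_a$, with $A$ acting by $a(z,w)=(az,\varphi_a(w))$. An $s\times n$ matrix $M$ over $A$ gives a map $G^n\to G^s$.
\item Varieties are absolutely irreducible. A variety $V\subseteq G^n$ is \emph{free} if, for $m\neq0$, neither $m\cdot z$ nor $\varphi_m(w)$ is constant on $V$. It is \emph{rotund} if $\dim MV\geq\rk M$ for all $M$.
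\item For an algebraically closed field $E$, $\Loc(x/E)$ is the smallest variety over $E$ containing $x$.
\end{itemize}

\section{Geometry and arithmetic}

\subsection{Galois action on the Tate module}

We quote two results.

\begin{thm}[Pink--R\"utsche \cite{PR}]\label{open}
If $k'$ is a finitely generated extension of $k$, then $\Gal(k'^{\rm sep}/k')$ has open image in $\Aut(T)$.
\end{thm}

\begin{thm}[Poonen \cite{Poo}, Wang \cite{Wan}]\label{tame}
If $k'$ is a finitely generated extension of $k$, regarded as an $A$-module through $\varphi$, then its submodules of finite rank are finitely generated.
\end{thm}

\begin{lem}\label{span}
Let $U\subseteq\Aut(T)$ be an open subgroup. There is $N\in A\setminus\{0\}$ such that
\begin{enumerate}
\item[(a)] the closed additive group generated by $U$ contains $N\End(T)$;
\item[(b)] $U$ contains a scalar $\lambda$ with $\lambda-1\in N\hat A^\times$.
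\end{enumerate}
\end{lem}

\begin{proof}
Choose $N$ so that $U$ contains every automorphism congruent to $1$ modulo $N$, and so that $N$ is divisible by the finitely many primes with residue field $\F_2$. For (a) we take differences of elements which are $1$ outside a single prime $\mathfrak p$. If $\mathfrak p\mid N$ these give $NM_r(A_{\mathfrak p})$. If $\mathfrak p\nmid N$, every element of $A_{\mathfrak p}$ is a difference of two units, so diagonal and elementary matrices give $M_r(A_{\mathfrak p})$. For (b), let $\lambda_{\mathfrak p}=1+N$ when $\mathfrak p\mid N$, and otherwise let $\lambda_{\mathfrak p}$ be a unit not congruent to $1$.
\end{proof}

\subsection{Division points}

Let $L$ be a field containing $k(\tor)$ and let $w\in L^n$. A \emph{tower} above $w$ is an $A$-linear map $s:K^n\to\bar L$, where $A$ acts on $\bar L$ through $\varphi$, which sends the standard basis to $w$. Towers exist because $\bar L$ is divisible, and they form a torsor under
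$$T^n=\Hom_A((K/A)^n,\tor).$$
The map $\rho\mapsto\rho s-s$ is a continuous homomorphism $\Aut(\bar L/L)\to T^n$ which does not depend on $s$. We denote its image by $\Delta(w/L)$.

\begin{thm}\label{kummer}
The group $\Delta=\Delta(w/L)$ contains $cT^n$ for some $c\in A\setminus\{0\}$ in each of the following cases.
\begin{enumerate}
\item[(i)] $L=L_0(\tor)$ with $L_0$ finitely generated over $k$, and $w\in L_0^n$ is independent modulo $\tor$.
\item[(ii)] $L$ is finitely generated over an algebraically closed field $E\supseteq k$, and $w$ is independent modulo $E$.
\end{enumerate}
\end{thm}

Case (i) belongs to the known Kummer theory of Drinfeld modules, for which see Pink \cite{Pin} and the work of Chi--Li and H\"aberli cited there. We include it since one argument gives both cases.

\begin{proof}
\emph{Step 1: $\Delta$ is stable under an open subgroup $U\subseteq\Aut(T)$.} Suppose an automorphism $g$ of $\bar L$ preserves $L$ and fixes $k(w)$ pointwise. Then $g^{-1}s$ is again a tower above $w$, and
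$$g\rho g^{-1}s-s=g(\rho g^{-1}s-g^{-1}s),$$
so $g\Delta=\Delta$. In case (i) we let $g$ run through $\Aut(\bar L/L_0)$. In case (ii), write $L=E(y)$ with $y$ a finite tuple containing $w$, and let $k'\subseteq E$ be a finitely generated extension of $k$ over which $\Loc(y/E)$ is defined. Every element of $\Aut(E/k')$ extends to an automorphism of $\bar L$ fixing $y$. In both cases Theorem \ref{open} gives $U$. Let $N$ and $\lambda$ be as in Lemma \ref{span}.

\emph{Step 2: a finiteness statement.} Let $D\subseteq K^n$ consist of those $v$ with $s(v)\in L_0+\tor$ in case (i), and with $s(v)\in L$ in case (ii). We claim that $D/A^n$ is finite. In case (i) this follows from Theorem \ref{tame}.

In case (ii), take a normal projective variety over $E$ with function field $L$. For $x\in L$ let $\nu(x)^r$ be the largest order of a pole of $x$ along a prime divisor, or $0$ if there is no pole. Then $\nu(x)\geq1$ for $x\notin E$, and
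$$\nu(x+x')\leq\max(\nu(x),\nu(x')),\qquad \nu(\varphi_a(x))=|a|\,\nu(x).$$
If $v\in D$ is non-zero then $s(v)\notin E$. Clearing denominators in $v$ gives
$$1\leq\nu(s(v))\leq\max_i|v_i|\cdot\max_i\nu(w_i).$$
So $D$ is discrete in $K_\infty^n$. Since $K_\infty^n/A^n$ is compact, the claim follows.

\emph{Step 3: the group $B=\{v\in(K/A)^n: t(v)=0\text{ for all }t\in\Delta\}$ is finite.} Let $v\in K^n$ represent an element of $B$. Then $y=s(v)$ is separable over $L$ and fixed by $\Aut(\bar L/L)$, so $y\in L$. In case (ii) this says that $v\in D$.

In case (i), put $b(g)=gy-y\in\tor$ for $g\in\Gal(L/L_0)$. This group acts faithfully on $\tor$, so $\lambda$ is a central element of it, and hence $(\lambda-1)b(g)=(g-1)b(\lambda)$. Choose $\zeta\in\tor$ with $b(\lambda)=(\lambda-1)\zeta$. Then $g(y-\zeta)-(y-\zeta)\in\varphi[N]$ for all $g$. Therefore $\varphi_N(y-\zeta)\in L_0$ and $Nv\in D$. In both cases $B$ is finite by Step 2.

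\emph{Step 4.} Choose a basis of $T$ and view elements of $T^n$ as $r\times n$ matrices over $\hat A$. Let $P\subseteq\hat A^n$ be the closed submodule generated by the rows of the elements of $\Delta$. The closed additive group generated by $\End(T)\Delta$ consists of all matrices with rows in $P$. By Step 1 and Lemma \ref{span}(a), $\Delta$ contains $N$ times this group. Now $B$ is the annihilator of $P$ under the perfect pairing $\hat A^n\times(K/A)^n\to K/A$, so $P$ is the annihilator of $B$. If $c'\neq0$ kills $B$, then $P\supseteq c'\hat A^n$ and $\Delta\supseteq Nc'T^n$.
\end{proof}

The towers which agree with $s$ on $c^{-1}A^n$ form a torsor under $cT^n$. So the theorem says that they are all conjugate over $L$.

\section{Description of the types}

We treat two kinds of structure together, in the style of \cite{BK}.

\begin{dfn}
A \emph{$\Gamma$-field} is an algebraically closed field $F\supseteq k$ with $A$-submodules $\Gamma_0\subseteq\Gamma\subseteq G(F)$ of one of the following forms.
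\begin{itemize}
\item \emph{First kind.} $\Gamma$ is the graph of a map $e$ satisfying (1)--(3), and $\Gamma_0$ is the part of the graph above $K\cdot\ker e$.
\item \emph{Second kind.} $F$ contains a fixed countable algebraically closed field $H\supseteq k$, named by constants, and $\Gamma_0=G(H)$. Both projections induce bijections $\Gamma/\Gamma_0\to F/H$, and the strict Schanuel property below holds.
\end{itemize}
\end{dfn}

In either case $\Gamma_0$ is divisible and $\Gamma/\Gamma_0$ is a $K$-vector space. Both projections $\Gamma\to F$ are onto, and two points of $\Gamma$ with a common coordinate differ by an element of $\Gamma_0$.

A \emph{subspace} is the preimage in $\Gamma$ of a subspace of $\Gamma/\Gamma_0$. Dimensions and bases refer to this quotient. We write $\gen\gamma$ for the subspace spanned by a tuple $\gamma$ from $\Gamma$, and $\gen S$ for the one spanned by the points with first coordinate in $S\subseteq F$. We write $k\gen X$ for the field generated over $k$ by the coordinates of the points of $X$. If $\gamma$ spans $Y$ over $X$, then $k\gen Y$ is algebraic over $k\gen X(\gamma)$. Put
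$$\delta(Y/X)=\trdeg(k\gen Y/k\gen X)-\dim(Y/X),\qquad \delta(X)=\delta(X/\Gamma_0),$$
and $\delta(\gamma/X)=\delta(X+\gen\gamma/X)$. The \emph{strict Schanuel property} is that $\delta(X)>0$ for every finite dimensional $X\neq\Gamma_0$.

For the first kind, (3) makes a basis of $K\cdot\ker e$ algebraically independent over $k$, and gives $\delta(X)\geq0$. Adjoining kernel elements to a tuple never increases the $\delta$ of axiom (3), so the function $d$ defined next is the one in axiom (5).

For finite $S\subseteq F$, let $d(S)$ be the minimum of $\delta(X)$ over finite dimensional $X\supseteq\gen S$. For such an $X$, let $d(X)$ be the value of $d$ on the first coordinates of a basis. A subspace $X$ is \emph{strong} if it is finite dimensional and $\delta(X)=d(X)$, that is, $\delta(\gamma/X)\geq0$ for all $\gamma$.

The properties of transcendence degree give
\begin{equation}\label{submod}
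\delta(X+Y/X)\leq\delta(Y/X\cap Y).
\end{equation}
Hence there is a smallest $X\supseteq\gen S$ with $\delta(X)=d(S)$. We call it the \emph{hull} of $\gen S$; it is strong. Also $d$ is monotone and submodular, and grows by at most one when an element is added. So it is the dimension function of a pregeometry $\cl$ on $F$. For a closed set $C$ we put $\Gamma(C)=\Gamma\cap G(C)$.

\begin{lem}\label{closed}
A closed set $C$ is an algebraically closed field. A point of $\Gamma$ with one coordinate in $C$ lies in $\Gamma(C)$. The hull of a finite dimensional subspace of $\Gamma(C)$ lies in $\Gamma(C)$. Thus $C$ is a $\Gamma$-field, and $d$ is the same in $C$ as in $F$.
\end{lem}

\begin{proof}
Let $S\subseteq C$ be finite and let $X$ be the hull of $\gen S$. If $\gamma\in\Gamma$ has a coordinate algebraic over $k\gen X$, then $\delta(\gamma/X)\leq0$, so the first coordinate of $\gamma$ is in $\cl(S)$. It follows that $\overline{k\gen X}\subseteq\cl(S)$, and that $C$ is the directed union of these fields. Each assertion follows from this.
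\end{proof}

\begin{lem}\label{over}
Let $C$ be closed and $b$ a finite tuple. There is a tuple $\gamma$, linearly independent over $\Gamma(C)$, such that for all sufficiently large strong $X\subseteq\Gamma(C)$ the subspace $X+\gen\gamma$ is strong, contains $\gen b$, has coordinates in $\cl(X,b)$, and satisfies
$$\delta(\gamma/X)=d(b/X)=d(b/C).$$
\end{lem}

\begin{proof}
Take a strong $X_0\subseteq\Gamma(C)$ with $d(b/X_0)=d(b/C)$. Let $Y$ be the hull of $X_0+\gen b$, and let $\gamma$ be a basis of $Y$ over $X_1=Y\cap\Gamma(C)$. If $X$ is strong and $X_1\subseteq X\subseteq\Gamma(C)$, then \eqref{submod} gives
$$d(b/C)=d(b/X)\leq\delta(\gamma/X)\leq\delta(Y)-\delta(X_1)\leq\delta(Y)-\delta(X_0)=d(b/C).$$
So equality holds throughout, and $X+Y$ is strong.
\end{proof}

Let $X$ be strong, let $E=\overline{k\gen X}$, and let $V\subseteq G^n$ be a free and rotund variety of dimension $n$ over $E$. For the first kind we call every such $V$ \emph{admissible}. For the second kind, take a basis $\alpha$ of $X$ and a point $x$ generic in $V$ over $E$, and put $W=\Loc(\alpha,x/H)$. We call $V$ admissible if, for some choice of $\alpha$, we have $\dim MW>\rk M$ for all $M\neq0$.

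\begin{dfn}
A $\Gamma$-field is \emph{rich} if, for every strong $X$, every admissible $V$ has a point in $\Gamma^n$ which is generic over $\overline{k\gen X}$.
\end{dfn}

For the first kind this is axiom (4), since each finitely generated subfield lies in some $k\gen X$, and $k\gen X$ has finite transcendence degree. The generic point $\gamma$ is linearly independent over $X$ by freeness, so $\delta(\gamma/X)=0$. Hence closed subsets of rich $\Gamma$-fields are rich.

\section{Realising types}

Let $F$ and $F'$ be $\Gamma$-fields of the same kind. A \emph{partial isomorphism} $X\to X'$ between strong subspaces is a field isomorphism $k\gen X\to k\gen{X'}$ which fixes the constants and maps $X$ onto $X'$.

\begin{lem}\label{base}
There is a partial isomorphism $\Gamma_0\to\Gamma_0'$.
\end{lem}

\begin{proof}
For the second kind take the identity on $H$. For the first, extend $\iota$ to $K\Lambda$. Both $e\iota$ and $j\varepsilon$ identify $K\Lambda/\Lambda$ with the torsion in $F$, and they agree on $N_0^{-1}\Lambda$. By the choice of $N_0$, we can change $j$ so that $e\iota=j\varepsilon$. Then $k\gen{\Gamma_0}$ is obtained from $j(k(\tor))$ by adjoining the algebraically independent images of a basis of $K\Lambda$. The same description holds in $F'$.
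\end{proof}

Let $E\supseteq k\gen{\Gamma_0}$ be an algebraically closed subfield of $F$, and let $\gamma=(z,w)\in\Gamma^n$. For the first kind, we say that $\gamma$ is \emph{settled} over $E$ if all towers above $w$ are conjugate over $E(\gamma)$. For the second kind, every tuple is declared to be settled. For the first kind we have two sources of settled tuples.
\begin{itemize}
\item If $w$ is independent modulo $E$, then $\gamma/c$ is settled for some $c$, by Theorem \ref{kummer}(ii).
\item If $n=1$ and $w$ is transcendental over $E(z)$, then $\gamma$ is settled, because each polynomial $\varphi_a(t)-w$ is irreducible over $E(z,w)$.
\end{itemize}

\begin{lem}\label{extend}
Let $\rho:E\to E'$ be an isomorphism onto a subfield of $F'$, fixing the constants. Let $\gamma$ be settled over $E$, and let $\gamma'\in\Gamma'^n$ satisfy $\Loc(\gamma'/E')=\rho\Loc(\gamma/E)$. Then $\rho$ extends to $\overline{E(\gamma)}$ in such a way that $\rho\gamma=\gamma'$ and
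$$\rho(X+\gen\gamma)=\rho X+\gen{\gamma'}$$
whenever $X\subseteq G(E)$ and $\rho X$ are subspaces.
\end{lem}

\begin{proof}
Take any extension with $\rho\gamma=\gamma'$. For the second kind, $\Gamma_0$ contains the torsion of $G$. So $X+\gen\gamma$ is the set of all points of $G$ with a non-zero multiple in $X+\sum A\gamma_i$, and there is nothing more to do. For the first kind, $v\mapsto e(v\cdot z)$ and $v\mapsto\rho^{-1}e'(v\cdot z')$ are two towers above $w$. We compose $\rho$ with an automorphism over $E(\gamma)$ to make them equal.
\end{proof}

\begin{pro}\label{forth}
Suppose that $F'$ is rich. Let $\sigma:X\to X'$ be a partial isomorphism and let $a\in F$.
\begin{enumerate}
\item[(a)] If $a\notin\cl(X)$ and $a'\notin\cl(X')$, then $\sigma$ extends to a partial isomorphism sending $a$ to $a'$.
\item[(b)] If $a\in\cl(X)$, then $\sigma$ extends to a partial isomorphism defined at $a$.
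\end{enumerate}
\end{pro}

\begin{proof}
Put $E=\overline{k\gen X}$ and $E'=\overline{k\gen{X'}}$, and extend $\sigma$ to $\rho:E\to E'$.

For (a), let $\gamma\in\Gamma$ have first coordinate $a$. Then $\delta(\gamma/X)=1=d(a/X)$. So $X+\gen\gamma$ is strong, and the coordinates of $\gamma$ are algebraically independent over $E$. The same holds for $a'$, and Lemma \ref{extend} applies.

For (b), we extend $\sigma$ to any $Y\supseteq X$ with $\delta(Y/X)=0$, by induction on $\dim(Y/X)$. This suffices, since the hull of $X+\gen a$ is such a $Y$. An extension of $X$ or $X'$ with relative predimension zero is strong. There are three cases.

\emph{Some $\gamma=(z,w)\in Y\setminus X$ has $z\in E$.} Choose $\gamma'\in\Gamma'$ with first coordinate $\rho z$. If $\gamma'$ were in $X'$, then $\gamma-\sigma^{-1}\gamma'$ would be in $\Gamma_0$, contrary to $\gamma\notin X$. So $\gamma'\notin X'$. As $X$ and $X'$ are strong, the second coordinates of $\gamma$ and $\gamma'$ are transcendental over $E$ and $E'$. Lemma \ref{extend} extends $\sigma$ to $X+\gen\gamma$, and we continue by induction.

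\emph{Some $\gamma=(z,w)\in Y\setminus X$ has $w\in E$.} For the second kind, we argue as in the previous case with the coordinates exchanged.

For the first kind, let $(x_i,e(x_i))_{i\leq m}$ be a basis of $X$. Then $e(x_1),\dots,e(x_m),w$ are independent modulo torsion. Apply Theorem \ref{kummer}(i) with $L_0$ generated over $k$ by these elements, the $x_i$ and the kernel. The group $\Delta$ contains $0\times cT$ for some $c$, and the corresponding automorphisms of $E$ fix $k\gen X$. So after replacing $\gamma$ by $\gamma/c$, all towers above $w$ are conjugate over $k\gen X(w)$. Choose $z'$ with $e'(z')=\rho w$. Compose $\rho$ with an automorphism over $k\gen X(w)$ so that $\rho e(vz)=e'(vz')$ for all $v\in K$. As before, $z$ and $z'$ are transcendental over $E$ and $E'$. Sending $z$ to $z'$ extends $\sigma$ to $X+\gen\gamma$, and we continue by induction.

\emph{No point of $Y\setminus X$ has a coordinate in $E$.} Let $\gamma$ be a basis of $Y$ over $X$, of length $n$. Its second coordinates are independent modulo $E$, so we may take $\gamma$ settled. The variety $V=\Loc(\gamma/E)$ is free by assumption, rotund because $X$ is strong, and of dimension $n$ because $\delta(Y/X)=0$. For the second kind it is admissible by the strict Schanuel property. So $\rho V$ is admissible and has a generic point in $\Gamma'^n$. Lemma \ref{extend} finishes the proof.
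\end{proof}

\begin{cor}\label{bnf}
The partial isomorphisms between two rich $\Gamma$-fields of the same kind and of infinite dimension form a non-empty back and forth system. If both are countable, every partial isomorphism extends to an isomorphism. An uncountable rich $\Gamma$-field in which finite sets have countable closure is quasiminimal.
\end{cor}

\begin{proof}
The first two statements follow from Lemma \ref{base} and Proposition \ref{forth}. For the last, suppose that a set is definable over $k\gen X$ with $X$ strong. By part (a) of the proposition, all elements outside the countable set $\cl(X)$ have the same type over $k\gen X$.
\end{proof}

\section{A countable model}

\begin{pro}\label{exist}
There is a countable rich $\Gamma$-field of the first kind of infinite dimension.
\end{pro}

\begin{proof}
Let $F\supseteq\bar k$ be algebraically closed of countably infinite transcendence degree. We define $e$ on an increasing chain of finite dimensional $K$-subspaces of $F$, and write $X_i$ for the graph at stage $i$. To start, let $\iota$ send a basis of $K\Lambda$ to elements algebraically independent over $k$, and put $e\iota=\varepsilon$. Given $X_i$, let $E=\overline{k\gen{X_i}}$. The field $F$ has infinite transcendence degree over $E$. We allow three moves. In each we choose a point $(z,w)$ and a tower $s$ above $w$, and set $e(v\cdot z)=s(v)$.
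\begin{itemize}
\item Given $z$ outside the domain, choose $w$ transcendental over $E(z)$.
\item Given $w$ outside the image, choose $z$ transcendental over $E(w)$.
\item Given a free and rotund $V\subseteq G^n$ of dimension $n$ over $E$, choose $(z,w)$ generic in $V$ over $E$.
\end{itemize}
No move enlarges the kernel. In the first and third this is because $w$ is independent modulo $E$. In the second it is because the previous image is divisible and contains $\tor$. In each move we have $\delta(Y/X_i)\geq0$ for $X_i\subseteq Y\subseteq X_{i+1}$; in the third this is rotundity.

There are only countably many tasks. So we can arrange that $e$ becomes total and surjective, that each pair $(V,F_0)$ in axiom (4) is treated at a stage where $F_0\subseteq E$, and that the first move is made infinitely often with $z\notin E$.

If $X_i\subseteq Y\subseteq X_l$, then \eqref{submod} gives
$$\delta(Y/X_i)\geq\sum_{i\leq u<l}\delta\big((Y\cap X_{u+1})+X_u\,/\,X_u\big)\geq0 .$$
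So each $X_i$ is strong. The predimension of axiom (3) is submodular and vanishes on the subspaces of $\iota(K\Lambda)$, so the case $i=0$ gives (3). Finally, $d(X_i)=\delta(X_i)$ is unbounded.
\end{proof}

\section{Sufficient conditions for categoricity}

We use the main theorem of \cite[\S2]{BHHKK} in the following form. Let $\mathcal M$ be a countable structure in a countable language, with a pregeometry of infinite dimension, and let $\tp$ denote quantifier free type. Suppose that the following hold.
\begin{itemize}
\item[(Q1)] Whether $a\in\cl(b)$ depends only on $\tp(a,b)$.
\item[(Q2)] If $C,C'$ are enumerated closed sets of the same type, $a\notin C$ and $a'\notin C'$, then $\tp(C,a)=\tp(C',a')$.
\item[(Q3)] If $C,C'$ are closed or empty, $b,b'$ are finite tuples with $\tp(C,b)=\tp(C',b')$, and $a\in\cl(C,b)$, then $\tp(C,b,a)=\tp(C',b',a')$ for some $a'$.
\end{itemize}
Let $\mathcal K(\mathcal M)$ be the smallest class which contains the closed substructures of $\mathcal M$ and is closed under isomorphism and under directed unions of closed embeddings. Then $\mathcal K(\mathcal M)$ has exactly one member of each dimension, up to isomorphism.

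\begin{pro}\label{qm}
Let $\mathcal M$ be a countable rich $\Gamma$-field of infinite dimension, expanded by a predicate for each orbit of $\Aut(\mathcal M)$ on finite tuples. Then (Q1)--(Q3) hold.
\end{pro}

\begin{proof}
Condition (Q1) is clear, and so is (Q3) for empty $C$. For closed $C$ and $C'$, the enumerations give an isomorphism $\sigma:C\to C'$ which agrees on each finite tuple with an automorphism of $\mathcal M$. In particular $\sigma$ preserves strong subspaces. Condition (Q2) follows from Proposition \ref{forth}(a) and Corollary \ref{bnf}, applied to each strong $X\subseteq\Gamma(C)$.

For (Q3), apply Lemma \ref{over} to $(a,b)$, obtaining $\gamma$ of length $n$. By Lemma \ref{closed} its second coordinates are independent modulo $C$, so we may take it settled over $C$. The variety $V=\Loc(\gamma/C)$ has dimension $n+d(b/C)$.

Fix a strong $X\subseteq\Gamma(C)$ which is large enough for Lemma \ref{over}, such that $a\in\cl(X,b)$ and $V$ is defined over $k\gen X$. Choose a finite tuple $h$ from $k\gen X$ which contains the coordinates of a basis of $X$ and the coefficients of equations for $V$. Enlarge $h$ so that each entry of $(a,b)$ is a $K$-linear combination of $h$ and the first coordinates of $\gamma$. Let $g$ be an automorphism with $g(h,b)=(\sigma h,b')$, and put $\gamma'=g\gamma$ and $a'=ga$. Then $\gamma'\in\sigma V$.

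We claim that $\gamma'$ is linearly independent over $\Gamma(C')$. Suppose that the first coordinate $u$ of $m\gamma'$ lies in $C'$. We have $u\in\cl(\sigma h,b')$ and $d(b'/\sigma h)=d(b'/C')$, so $u\in\cl(\sigma h)$. Thus $g^{-1}u\in\cl(h)\subseteq C$, and $m=0$.

Now let $X_1$ be strong with $X\subseteq X_1\subseteq\Gamma(C)$. Since $\sigma X_1+\gen{\gamma'}$ contains $\gen{b'}$,
$$\dim V-n\geq\delta(\gamma'/\sigma X_1)\geq d(b'/\sigma X_1)=d(b/C)=\dim V-n.$$
Hence each $\sigma X_1+\gen{\gamma'}$ is strong, and $\gamma'$ is generic in $\sigma V$ over $C'$. Lemma \ref{extend} extends $\sigma$ to a map $\rho$ with $\rho\gamma=\gamma'$, and so $\rho(a,b)=(a',b')$. The restriction of $\rho$ to each $X_1+\gen\gamma$ is a partial isomorphism, which extends to an automorphism by Corollary \ref{bnf}. Therefore $\tp(C,b,a)=\tp(C',b',a')$.
\end{proof}

\begin{thm}\label{cat}
Two rich $\Gamma$-fields of the same kind and the same uncountable cardinality, in which finite sets have countable closure, are isomorphic.
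\end{thm}

\begin{proof}
Let $F$ be such a field. Its dimension is $|F|$, and it is the directed union of its countable closed subsets of infinite dimension. By Corollary \ref{bnf} these are all isomorphic to one structure $\mathcal M$, which does not depend on $F$.

We give a finite tuple of $F$ the predicate of its image under such an isomorphism. Two choices differ, on the hull of the tuple, by a partial isomorphism of $\mathcal M$, so this is well defined. The expansion of $F$ then lies in $\mathcal K(\mathcal M)$, where it is determined by its dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness is Theorem \ref{cat}, and quasiminimality is Corollary \ref{bnf}. For existence, take $\mathcal M$ from Proposition \ref{exist}. It is enough to see that every member of $\mathcal K(\mathcal M)$ satisfies (1)--(5). Closed subsets of $\mathcal M$ do. In a directed union of closed embeddings the kernel does not change. A strong subspace of one term stays strong in all later terms, and hence in the union. So $d$ and the closures of finite sets are unchanged, and the union again satisfies (1)--(5).
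\end{proof}

\section{The analytic exponential}

\subsection{Blurring}

\begin{lem}\label{blur}
Let $(F,\Gamma)$ be a $\Gamma$-field in which finite sets have countable closure, and let $H$ be a countable closed subset. Put $\Gamma^H=\Gamma+G(H)$. Then $(F,\Gamma^H)$ is a $\Gamma$-field of the second kind over $H$, and finite sets have countable closure in it.
\end{lem}

\begin{proof}
By Lemma \ref{closed}, $\Gamma^H/G(H)=\Gamma/\Gamma(H)$ maps bijectively to $F/H$ under both projections. Let $\gamma$ be a tuple from $\Gamma$ which is linearly independent over $\Gamma(H)$. Its predimension in the new structure equals $\delta(\gamma/X)$ for all large strong $X\subseteq\Gamma(H)$. This is at least $d(\gamma/H)$, which is positive if $\gamma$ is non-empty. So the strict Schanuel property holds. Together with Lemma \ref{over}, the same inequality shows that the new dimension function is $d(\,\cdot\,/H)$. The new closure of $S$ is therefore $\cl(H\cup S)$, which is countable when $S$ is finite.
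\end{proof}

\begin{lem}\label{criterion}
Let $(F,\Gamma)$ be of the second kind. Suppose that for every free and rotund $V\subseteq G^n$ of dimension $n$ over $F$, and every finitely generated subfield $F_1$, some point of $V\cap\Gamma^n$ has transcendence degree at least $n$ over $F_1$. Then $F$ is rich.
\end{lem}

\begin{proof}
Let $X$, $\alpha$, $V$ and $W\subseteq G^l$ be as in the definition of admissibility, so that $\dim W-l=\delta(X)$. Let $F_0\subseteq H$ be a finitely generated extension of $k$ over which $W$ is defined. Take $\gamma\in V\cap\Gamma^n$ of transcendence degree at least $n$ over $F_0(\alpha)$. Then $\eta=(\alpha,\gamma)$ is generic in $W$ over $F_0$.

Let $M$, of rank $s$, give the linear relations of $\eta$ modulo $\Gamma_0$, so that $M\eta$ has coordinates in $H$. If $s>0$, then
$$\trdeg(\eta/H)\leq\trdeg(\eta/F_0(M\eta))=\dim W-\dim MW<\dim W-s.$$
This gives $\delta(\gen\eta)<\dim W-l=\delta(X)$, which is impossible as $X$ is strong. So $s=0$. The inequality $\delta(\gen\eta)\geq\delta(X)$ now says that $\eta$ is generic in $W$ over $H$. Hence $\gamma$ is generic in $V$ over $\overline{H(\alpha)}$.
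\end{proof}

\subsection{Isolated solutions}

From now on we assume (Ax), and write $\Gamma_{\rm an}$ for the graph of $\exp_\varphi$.

\begin{lem}\label{isolated}
Let $V\subseteq G^n$ be a variety over an algebraically closed field $E$ with $k\subseteq E\subseteq\C_\infty$. Suppose that $\dim V-\dim MV\leq n-\rk M$ for every $M$, including $M=0$. If $x\in V(\C_\infty)$ is generic over $E$, then $x$ is isolated in $V\cap(x+\Gamma_{\rm an}^n)$.
\end{lem}

\begin{proof}
Otherwise the completed local ring of the intersection at $x$ has positive dimension. So it has a one dimensional integral quotient, with normalisation $\C_\infty[[t]]$. This gives a non-zero $\xi\in(t\,\C_\infty[[t]])^n$ such that $x+(\xi,\exp_\varphi(\xi))\in V$.

Let $M$, of rank $s<n$, give the $K$-linear relations among the $\xi_i$. The formal curve lies in the fibre of $M|_V$ through $x$. Since $x$ is generic, that fibre has dimension $\dim V-\dim MV\leq n-s$ at $x$. But by (Ax) the Zariski closure of the curve has dimension at least $n-s+1$.
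\end{proof}

The space $\C_\infty$ is separable, so each $V\cap\Gamma_{\rm an}^n$ has only countably many isolated points. Hence there is a countable algebraically closed field $H_*\supseteq k$ which contains the coordinates of these isolated points for every $V$ defined over $H_*$. Taking $V$ to be a vertical or horizontal line shows that $z\in H_*$ if and only if $\exp_\varphi(z)\in H_*$. Put $\Gamma_*=\Gamma_{\rm an}+G(H_*)$.

\begin{pro}\label{star}
$(\C_\infty,\Gamma_*)$ is a $\Gamma$-field of the second kind over $H_*$, in which finite sets have countable closure.
\end{pro}

\begin{proof}
Suppose that $\delta(X)\leq0$ for some $X\neq\Gamma_0$, and choose $X$ of least dimension $n$. Take a basis $\gamma\in\Gamma_{\rm an}^n$, and let $V=\Loc(\gamma/H_*)$. Then $\dim V\leq n$, and $\dim MV>\rk M$ when $0<\rk M<n$. By Lemma \ref{isolated}, $\gamma$ is isolated in $V\cap\Gamma_{\rm an}^n$. So its coordinates lie in $H_*$, a contradiction. This proves the strict Schanuel property.

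Now let $X$ be strong and let $a\in\cl(X)$. The hull of $X+\gen a$ has a basis $\gamma\in\Gamma_{\rm an}^n$ over $X$. The locus of $\gamma$ over the countable field $\overline{k\gen X}$ is rotund of dimension $n$, so Lemma \ref{isolated} applies to it. There are therefore countably many possibilities for $\gamma$, and hence for $a$.
\end{proof}

\subsection{Comparison with the pseudo-exponential}

The symbols $\delta$, $d$ and $\cl$ now refer to $\Gamma_*$. Non-empty open subsets of $\C_\infty$ are uncountable, so Proposition \ref{star} lets us choose an independent sequence $(h_i)_{i\in\mathbb N}$ which is dense in $\C_\infty$. Let $H$ be its closure. By Lemma \ref{blur}, $\Gamma_{\rm an}^H=\Gamma_{\rm an}+G(H)$ makes $\C_\infty$ a $\Gamma$-field of the second kind over $H$, in which finite sets have countable closure.

\begin{pro}\label{rich}
$(\C_\infty,\Gamma_{\rm an}^H)$ is rich.
\end{pro}

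\begin{proof}
Let $V$ and $F_1$ be as in Lemma \ref{criterion}, and consider the analytic map
$$f:V\to\C_\infty^n,\qquad f(z,w)=w-\exp_\varphi(z).$$
A point of $V$ which is generic over a countable algebraically closed field of definition is smooth. By Lemma \ref{isolated} it is isolated in its fibre. By Weierstrass preparation, $f$ is finite on a neighbourhood of this point. It is also flat there, since source and target are smooth of the same dimension. So the image of $f$ has non-empty interior.

Choose a strong $Y\subseteq\Gamma_*$ with $F_1\subseteq k\gen Y$. After discarding finitely many terms, the sequence $(h_i)$ is independent over $Y$ and is still dense. So there is $(z,w)\in V$ for which $h=f(z,w)$ lies in $H^n$ and $d(h/Y)=n$. In particular $(z,w)\in(\Gamma_{\rm an}^H)^n$.

Let $\tau$ be the transcendence degree of $(z,w)$ over $k\gen Y$. Put $Y_1=Y+\gen z$ and $Y_2=Y_1+\gen h$. The field $k\gen{Y_1}(w)$ contains $h$. It is algebraic over the field generated by $k\gen Y(z,w)$ and $\dim(Y_1/Y)$ values of $\exp_\varphi$. Likewise, $k\gen{Y_2}$ is algebraic over the field generated by $k\gen{Y_1}(h)$ and $\dim(Y_2/Y_1)$ further values. Therefore
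$$n=d(h/Y)\leq\delta(Y_2/Y)\leq\tau .$$
So the hypothesis of Lemma \ref{criterion} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Let $(F,e_F)$ be the model of (1)--(5) of cardinality $2^{\aleph_0}$, with graph $\Gamma$. Let $H'\subseteq F$ be a countable closed subset of infinite dimension. By Lemma \ref{blur}, axiom (4) and Lemma \ref{criterion}, $(F,\Gamma^{H'})$ is a rich $\Gamma$-field of the second kind in which finite sets have countable closure.

The fields $H'$ and $H$ are algebraically closed of countably infinite transcendence degree over $k$, so we may identify them over $k$. Theorem \ref{cat} and Proposition \ref{rich} then give a $k$-isomorphism $\rho:F\to\C_\infty$ with $\rho(\Gamma^{H'})=\Gamma_{\rm an}^H$. The map $e=\rho\, e_F\,\rho^{-1}$ satisfies (1)--(5), and its graph lies in $\Gamma_{\rm an}^H$. Since $\exp_\varphi(H)\subseteq H$, the set $\Gamma_{\rm an}^H$ is exactly the relation $w-\exp_\varphi(z)\in H$. This gives the first assertion, and Corollary \ref{bnf} gives the second.
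\end{proof}

\section{A final remark}

If $\Lambda$ and $\varepsilon$ are taken from the analytic uniformisation, then $\exp_\varphi$ satisfies (1) and (2). It is natural to conjecture, following Zilber, that it satisfies the remaining axioms too. By Theorem \ref{main} this would describe $\gen{\C_\infty,+,\cdot,\exp_\varphi}$ up to isomorphism, and would imply that it is quasiminimal.

Our argument stops short of this in two places. Axiom (3) makes assertions about individual numbers, and these are lost once we work over the countable field $H_*$. For axiom (4), the proof of Proposition \ref{rich} shows that the image of $f$ contains an open set, which is enough to meet $H^n$. Without blurring we would need the image to contain $0$. In characteristic zero the corresponding step is Zilber's exponential-algebraic closedness conjecture, and we leave it open here as well.

\begin{thebibliography}{BHHKK}

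\bibitem[BHHKK]{BHHKK} M. Bays, B. Hart, T. Hyttinen, M. Kes\"al\"a and J. Kirby, \emph{Quasiminimal structures and excellence}, Bull. Lond. Math. Soc. 46 (2014), 155--163.

\bibitem[BK]{BK} M. Bays and J. Kirby, \emph{Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory 12 (2018), 493--549.

\bibitem[BZ]{BZ} M. Bays and B. Zilber, \emph{Covers of multiplicative groups of algebraically closed fields of arbitrary characteristic}, Bull. Lond. Math. Soc. 43 (2011), 689--702.

\bibitem[EV]{EV} S. Eterovi\'c and F. Vermeulen, \emph{Hensel minimality, $p$-adic exponentiation and Tate uniformization}, arXiv:2602.16433.

\bibitem[Har]{Har} A. Harris, \emph{Categoricity of the two sorted $j$-function}, arXiv preprint, 2013.

\bibitem[Hay]{Hay} D. Hayes, \emph{Explicit class field theory for rational function fields}, Trans. Amer. Math. Soc. 189 (1974), 77--91.

\bibitem[Kir]{Kir} J. Kirby, \emph{Blurred complex exponentiation}, Selecta Math. 25 (2019), article 72.

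\bibitem[Kow]{Kow} P. Kowalski, \emph{From Ax--Schanuel to green fields in positive characteristic}, arXiv:2612.38613.

\bibitem[Pin]{Pin} R. Pink, \emph{Kummer theory for Drinfeld modules}, Algebra Number Theory 10 (2016), 215--234.

\bibitem[PR]{PR} R. Pink and E. R\"utsche, \emph{Adelic openness for Drinfeld modules in generic characteristic}, J. Number Theory 129 (2009), 882--907.

\bibitem[Poo]{Poo} B. Poonen, \emph{Local height functions and the Mordell--Weil theorem for Drinfeld modules}, Compositio Math. 97 (1995), 349--368.

\bibitem[Wan]{Wan} J. T.-Y. Wang, \emph{The Mordell--Weil theorems for Drinfeld modules over finitely generated function fields}, Manuscripta Math. 106 (2001), 305--314.

\bibitem[Zil]{Zil} B. Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic 132 (2005), 67--95.

\end{thebibliography}

\end{document}
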